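\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\qq}{\mathbf q}

\begin{document}
\title[Rank-one transformations, isomorphisms, and rotations]{Rank-one transformations, their isomorphisms, and rotations with prescribed cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A05, 37A35; Secondary 03E15}
\keywords{rank-one transformation, factor, isomorphism, odometer, discrete spectrum, weak closure theorem}

\begin{abstract}
We characterize, by conditions on the cutting and spacer parameters that quantify only over integers, (a) when one rank-one transformation factors onto another and (b) when two rank-one transformations are isomorphic. The quantifier form is optimal, since both relations are $\mathbf\Pi^0_3$-complete. We also give (c) a numerical test for a rank-one transformation to be isomorphic to a given compact group rotation, and (d) for every infinite ergodic rotation and every cutting parameter, a recursive construction of spacers that produce this rotation. In particular, every irrational rotation has an explicit rank-one construction with two cuts at each stage. This completes the solution of a problem of del Junco.
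\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's isomorphism problem asks for a way to decide whether two measure-preserving transformations are isomorphic. Foreman, Rudolph, and Weiss \cite{FRW} proved that isomorphism of ergodic transformations is not a Borel relation. They also proved that it becomes Borel on the rank-one transformations, and they asked for an explicit test in that case. Foreman, Gao, Hill, Silva, and Weiss \cite[Theorem 5.1]{FGHSW} found such a test, in terms of the cutting and spacer parameters, when one of the two transformations is an odometer. In this paper we give a test of the same form for an arbitrary pair of rank-one transformations (Theorem~\ref{iso}), together with a test for the factor relation (Theorem~\ref{factor}).

The closest earlier work is due to Danilenko and Vieprik. In \cite{DV2} they extended the results of \cite{FGHSW} to nonsingular actions of countable groups. In \cite[Theorems A and B]{DV3} they characterized isomorphisms and factors for general rank-one actions. Their conditions ask for an infinite sequence of finite sets, each compatible with the next up to a summable error. Thus they quantify over infinite sequences, as the definition of isomorphism does. We show that for finite measure-preserving transformations the compatibility can be dropped: it is enough to approximate each tower separately, and the approximations can then be made compatible. The resulting criterion quantifies only over integers. Its quantifier form cannot be simplified, because the isomorphism relation is $\mathbf\Pi^0_3$-complete (Theorem~\ref{complete}). The main tool is a stable version of King's weak closure theorem \cite{Ki}. King's theorem also underlies the proof of Borelness in \cite{FRW}. Our argument is specific to actions of $\Z$ and does not cover the more general actions of \cite{DV3}.

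Odometers are examples of ergodic compact group rotations, and del Junco \cite{dJ2} proved that all infinite such rotations are rank-one. For a rotation we reduce the test to the convergence of some series and one numerical inequality (Theorem~\ref{rotation}). One then wants to exhibit parameters that pass the test. For irrational rotations of the circle this is a problem of del Junco \cite{dJ1}, stated as Problem I in \cite{DV1}. It was solved for a null set of angles in \cite{Dr} and for all well approximable angles in \cite{DV1}, which left the badly approximable angles open. With two cuts at each stage, \cite{DV1} obtains almost every irrational rotation as a factor. We obtain every infinite ergodic rotation, up to isomorphism, with any prescribed cutting parameter (Theorem~\ref{build}). The construction is explicit in the same sense as those of \cite{DV1}: it is a recursion in which each parameter is given by a formula or by a search that terminates.

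Section~\ref{Pre} fixes notation. Section~\ref{Fac} treats the factor relation, Section~\ref{Iso} isomorphism, and Section~\ref{Rot} isomorphism with a rotation. Section~\ref{Con} contains the construction of rotations. Section~\ref{Opt} determines the complexity of the two relations.

\section{Preliminaries}\label{Pre}

\subsection{Measure-preserving transformations}
All transformations are invertible and preserve a Lebesgue probability measure. For $(X,\mu,T)$ we write $U_Tf=f\circ T$, or simply $Uf$. We say that $S$ \emph{factors onto} $T$ if there is a measure-preserving map $\pi$ with $\pi\circ S=T\circ\pi$ almost everywhere. We put $\N=\{0,1,\dots\}$. Intervals of indices consist of integers.

\subsection{Rank-one transformations}
We use the notation of \cite{FGHSW}; see \cite{Fe} for background. A \emph{cutting parameter} is a sequence of integers $r_n\ge2$, $n\in\N$. A \emph{spacer parameter} is a family $s_{n,i}\in\N$, $1\le i\le r_n$. The heights are $h_0=1$ and $h_{n+1}=r_nh_n+\sum_is_{n,i}$. We require that $h_n/(r_0\cdots r_{n-1})$ be bounded, which is the condition for the measure to be finite.

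The associated transformation $(X,\mu,T)$ has towers $X_n=\bigsqcup_{0\le i<h_n}T^iB_n$. The stage-$(n+1)$ tower is obtained by cutting the stage-$n$ tower into $r_n$ equal columns, placing $s_{n,i}$ spacers on the $i$th column, and stacking. We have $\mu(X_n)=h_n\mu(B_n)\to1$. Every $f\in L^2(X)$ is a limit of functions $f_n$ that are constant on the levels of $X_n$ and vanish off $X_n$. Outside a null set, any two distinct points lie in different levels of all sufficiently late towers. The operator $U_T$ has simple spectrum \cite{Ba}; in particular $T$ is ergodic.

For $m\le n$ let
\[
I_{m,n}=\{0\le i<h_n:T^iB_n\subseteq B_m\},\qquad I_m=\bigcup_{n\ge m}I_{m,n},\qquad C_n=I_{n,n+1}.
\]
These sets are computed from the parameters:
\[
C_n=\{ih_n+s_{n,1}+\dots+s_{n,i}:0\le i<r_n\},\qquad I_{m,n}=C_m+\dots+C_{n-1},
\]
and each element of the last sum has a unique representation. Distinct elements of $I_m$ differ by at least $h_m$. Moreover $I_m\cap[0,h_n)=I_{m,n}$ and $\mu(B_m)=|I_{m,n}|\mu(B_n)$. For a second rank-one transformation $(Y,\nu,S)$ we write $h'_n$, $B'_n$, $Y_n$, $I'_{m,n}$ and $I'_m$.

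\subsection{Rotations and odometers}
Let $\T=\R/\Z$ and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. For $t\in\T$ or $t\in\R$, let $\|t\|$ be the distance to the nearest integer. On $\T^M$ we use the maximum of this quantity over the coordinates.

Given a countable subgroup $\Lambda\subseteq\T$, let $g=(\alpha)_{\alpha\in\Lambda}\in\T^\Lambda$ and let $G$ be the closure of $\Z g$. We denote by $R_\Lambda$ the rotation of $G$ by $g$, with Haar measure. By the Halmos--von Neumann theorem, these are all the ergodic transformations with discrete spectrum. An ergodic $T$ factors onto $R_\Lambda$ if and only if $\ee(\alpha)$ is an eigenvalue of $T$ for each $\alpha\in\Lambda$. The $L^2$ space of the factor is then spanned by the corresponding eigenfunctions. The odometers are the $R_\Lambda$ with $\Lambda$ an infinite subgroup of $\Q/\Z$.

\subsection{The defect of a joining}
A \emph{Markov operator from $T$ to $S$} is a positive operator $\Phi:L^2(X)\to L^2(Y)$ with $\Phi\one=\one$, $\Phi^*\one=\one$ and $\Phi U_T=U_S\Phi$. Such operators are contractions. They correspond to the joinings $\lambda$ of $T$ and $S$ through the formula $\Phi f(y)=\mathbb E_\lambda(f(x)\mid y)$; see \cite{Gl}. Define the \emph{defect} of $\Phi$ at $f$ by
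\begin{equation}\label{defect}
\begin{split}
d_\Phi(f)=\|f\|^2-\|\Phi f\|^2&=\int|f(x)-\Phi f(y)|^2\,d\lambda\\
&=\min_{g\in L^2(Y)}\int|f(x)-g(y)|^2\,d\lambda .
\end{split}
\end{equation}
Then $d_\Phi^{1/2}$ is a continuous $U_T$-invariant seminorm. If $d_\Phi=0$, then for every measurable $A$ the function $\Phi\one_A$ takes values in $[0,1]$ and has the same integral as its square. So $\Phi$ maps indicators to indicators, and it is induced by a factor map from $S$ onto $T$.

\begin{lemma}\label{simple}
Suppose $T$ and $S$ have simple spectrum, and let $\Phi,\Psi$ be Markov operators from $T$ to $S$.
\begin{enumerate}
\item[\rm(a)] If $W$ is a bounded operator commuting with $U_T$, then $d_\Phi(Wf)\le\|W\|^2d_\Phi(f)$.
\item[\rm(b)] $d_{\Psi^*\Phi}(f)\le d_\Phi(f)+d_\Psi(f)$.
\item[\rm(c)] If each of $T,S$ factors onto the other, then they are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
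Let $\sigma$ dominate both spectral types. Identify $L^2(X)$ and $L^2(Y)$ with the subspaces of $L^2(\sigma)$ supported on two Borel sets, so that $U_T$ and $U_S$ become multiplication by the variable. Every bounded intertwining operator is then a multiplication operator. If $\Phi,\Psi$ have multipliers $\varphi,\psi$, then $d_\Phi(f)=\int(1-|\varphi|^2)|f|^2\,d\sigma$. This gives (a), and (b) follows from $1-|\varphi\psi|^2\le(1-|\varphi|^2)+(1-|\psi|^2)$.

In (c), the composite isometry $L^2(X)\to L^2(Y)\to L^2(X)$ has a unimodular multiplier, so it is onto. Hence the second isometry is onto, and the corresponding factor map is an isomorphism.
\end{proof}

\section{Factoring onto a rank-one transformation}\label{Fac}

King \cite{Ki} proved that a transformation commuting with a rank-one $T$ is a limit of powers of $T$. We need to know that a self-joining with small defect is close to a power, uniformly in the joining. The decomposition of a joining along the diagonals of a tower, used below, comes from Ryzhikov's proof of King's theorem \cite{Ry}; see also \cite{JRR}. Simple spectrum allows us to run the argument when the joining is close to a graph only as far as one function can detect.

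\begin{proposition}\label{stable}
Let $T$ be rank-one, let $V$ be a Markov operator from $T$ to itself, and let $f:X\to[-1,1]$ be measurable. Then
\[
\inf_{k\in\Z}\|U^kf-Vf\|^2\le16\,d_V(f)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\rho$ be the self-joining with $Vu(x)=\mathbb E_\rho(u(x')\mid x)$. Put $\delta=d_V(f)\le1$ and fix $\eta\in(0,1)$. Below, $o(1)$ refers to $n\to\infty$.

For $|k|<h_n$ let
\[
W_k=\frac{\rho(B_n\times T^kB_n)}{\mu(B_n)},\qquad G_k=\bigcup\{T^iB_n:\ i,\,i+k\in[0,h_n)\}.
\]
By invariance, $\rho(T^iB_n\times T^{i+k}B_n)=W_k\mu(B_n)$ for all $i$. Summing separately over $k\ge0$ and $k<0$ gives $\sum_kW_k\le2$. Also $\sum_kW_k\ge\rho(X_n\times X_n)=1-o(1)$. So for large $n$ there is a least $K\ge0$ with $\sum_{|k|\le K}W_k\ge\eta$.

If $a$ and $b$ are constant on the levels of $X_n$, then
\[
\sum_kW_k\int_{G_k}|U^ka-b|^2\,d\mu=\int_{X_n\times X_n}|a(x')-b(x)|^2\,d\rho .
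\]
Put $e_k(u)=\int_{G_k}|U^ku-Vu|^2\,d\mu$. Approximate a fixed $u$ by $a$ and $Vu$ by $b$. Minkowski's inequality, the bound $\sum W_k\le2$ and \eqref{defect} give
\[
\sum_kW_ke_k(u)\le d_V(u)+o(1).
\]
We apply this to $u=f$ and $u=Vf$. Since $d_V(Vf)\le\delta$ by Lemma~\ref{simple}(a), there is $k$ with $|k|\le K$ and
\[
e_k(f)+e_k(Vf)\le2\delta/\eta+o(1).
\]
The set $Z=X_n\setminus G_k$ consists of $|k|$ consecutive levels. By the minimality of $K$,
\[
\rho(Z\times Z)\le|k|\,\mu(B_n)\sum_{|t|<|k|}W_t\le\eta .
\]

Now let $g=U^kf-Vf$. Then $|g|\le2$ and $\int_{G_k}|Vg|^2\,d\mu=e_k(Vf)$, and $d_V(g)\le4\delta$ by Lemma~\ref{simple}(a). We split $\|g\|^2=\int|g(x')|^2\,d\rho$ according to whether $x'\in G_k$, or $x\in G_k$, or neither holds. In the second case we use $|g(x')|^2\le2|Vg(x)|^2+2|g(x')-Vg(x)|^2$. This gives
\begin{align*}
\|g\|^2&\le e_k(f)+2e_k(Vf)+2d_V(g)+4\eta+o(1)\\
&\le4\delta/\eta+8\delta+4\eta+o(1).
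\end{align*}
Let $n\to\infty$ and then let $\eta\to\delta^{1/2}$.
\end{proof}

The next theorem says that approximate factor maps, chosen with no relation to one another, yield a true factor map.

\begin{theorem}\label{glue}
Let $T$ be rank-one and let $S$ have simple spectrum. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $S$ factors onto $T$.
\item[\rm(ii)] For all $m\in\N$ and $\epsilon>0$ there is a Markov operator $\Phi$ from $T$ to $S$ with $d_\Phi(\one_{B_m})<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
A factor map has zero defect, so (i) implies (ii).

For the converse, first let $\Phi,\Psi$ be any Markov operators from $T$ to $S$, let $f$ be an indicator, and put $V=\Psi^*\Phi$. Then
\[
\|\Psi U^kf-\Phi f\|^2\le2\|f\|^2-2\langle U^kf,Vf\rangle=\|U^kf-Vf\|^2+d_V(f).
\]
Since $d_V(f)\le1$, Proposition~\ref{stable} and Lemma~\ref{simple}(b) give
\begin{equation}\label{align}
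\inf_k\|\Psi U^kf-\Phi f\|^2\le17\,\bigl(d_\Phi(f)+d_\Psi(f)\bigr)^{1/2}.
\end{equation}

Now assume (ii) and write $f_m=\one_{B_m}$. Choose $\epsilon_j\downarrow0$ with $17(2\epsilon_j)^{1/2}<4^{-j}h_j^{-2}$. For $m\le j$, the function $f_m$ is a sum of at most $h_j$ translates of $f_j$. Hence (ii) gives $\Phi_j$ with $d_{\Phi_j}(f_m)<\epsilon_j$ for all $m\le j$. Replacing $\Phi_j$ by $\Phi_jU^k$ does not change its defect. By \eqref{align} we can make such replacements successively so that
\[
\|\Phi_{j+1}f_j-\Phi_jf_j\|<2^{-j}/h_j\qquad\text{for all }j.
\]
It follows that $\|\Phi_{j+1}f_m-\Phi_jf_m\|<2^{-j}$ for $m\le j$. The translates of the $f_m$ span a dense subspace, so $\Phi_j$ converges strongly to a Markov operator $\Phi$. We have $d_\Phi(f_m)=0$ for all $m$. Thus $d_\Phi=0$, and $\Phi$ is induced by a factor map.
\end{proof}

We now express condition (ii) through the parameters. In the next theorem, $k(n)$ denotes the least $k$ with $h'_k\ge4h_n$.

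\begin{theorem}\label{factor}
Let $(X,\mu,T)$ and $(Y,\nu,S)$ be rank-one. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $S$ factors onto $T$.
\item[\rm(ii)] $\forall m\in\N$, $\forall\epsilon>0$, $\exists l\in\N$, $\exists N\ge m$, $\forall n\ge N$, $\exists D\subseteq[0,h'_l)$, $\exists t\in\N$ such that
\[
\frac{|\{0\le i<h_n:t+i\in D+I'_l\}\,\triangle\,I_{m,n}|}{|I_{m,n}|}<\epsilon .
\]
\item[\rm(iii)] Condition {\rm(ii)} holds with the restriction $t<h'_{k(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $D\subseteq[0,h'_l)$ write $\widetilde D=\bigcup_{d\in D}S^dB'_l$. Clearly (iii) implies (ii).

We show that (i) implies (iii). Let $\pi:Y\to X$ be a factor map, fix $m$ and $\epsilon$, and put $A=\pi^{-1}B_m$. Choose $l$ and $D$ with $\nu(A\triangle\widetilde D)<\epsilon\mu(B_m)/4$. Let $n$ be large, so that $k=k(n)\ge l$, and put $P=\pi^{-1}B_n$. The sets $S^iP$, $0\le i<h_n$, are disjoint.

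Call $y\in P$ \emph{good} if $y\in S^tB'_k$ for some $0\le t\le h'_k-h_n$. If $y$ is not good, then the segment $y,Sy,\dots,S^{h_n-1}y$ either avoids $Y_k$ or meets the bottom or top level of $Y_k$. By disjointness, the points that are not good have measure at most
\[
\nu(Y\setminus Y_k)/h_n+2\nu(B'_k)\le(1/2+o(1))/h_n .
\]
Since $\nu(P)=(1-o(1))/h_n$, the good points fill at least a third of $P$ for large $n$.

The mean over $y\in P$ of $|\{0\le i<h_n:S^iy\in A\triangle\widetilde D\}|$ is at most $\nu(A\triangle\widetilde D)/\mu(B_n)<\epsilon|I_{m,n}|/4$. So this count is less than $\epsilon|I_{m,n}|$ on a set of good points of positive measure. For almost every such $y\in S^tB'_k$ and all $0\le i<h_n$, we have $S^iy\in A$ exactly when $i\in I_{m,n}$, and $S^iy\in\widetilde D$ exactly when $t+i\in D+I'_l$. This proves (iii).

Next we show that (ii) implies (i). Fix $m$ and $\epsilon\le1/2$, and take $l$ from (ii). One set $D$ works for infinitely many $n$, with shifts $t=t_n$, and we consider only these $n$. Choose $k=k_n\ge l$ with $k_n\to\infty$ and $h'_k/h_n\to0$. Let
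\[
A_n=\{a\in I'_k:t\le a\le t+h_n-h'_k\}.
\]
The intervals $[a,a+h'_k)$, $a\in A_n$, are disjoint and lie in $[t,t+h_n)$. Writing $\mu_B$ and $\nu_{B'}$ for normalized restrictions, define
\[
\lambda_n=\frac1{h_n}\sum_{a\in A_n}\ \sum_{0\le j<h'_k}\mu_{T^{a-t+j}B_n}\otimes\nu_{S^jB'_k}.
\]
The marginals of $\lambda_n$ are at most $\mu/\mu(X_n)$ and $\nu/\nu(Y_k)$. The image of $\lambda_n$ under $T\times S$ differs from $\lambda_n$ by at most $2/h'_k$ in total variation.

Realize $X$ and $Y$ as compact metric spaces and pass to a weak$^*$ limit $\lambda$ along a subsequence. Because the marginals are dominated, the convergence holds on all measurable rectangles. Thus $\lambda$ is invariant and its marginals are at most $\mu$ and $\nu$. By ergodicity they equal $c\mu$ and $c\nu$, where $c=\lambda(X\times Y)\le1$.

Let $J_n=\{0\le i<h_n:t+i\in D+I'_l\}$. Since $D+I'_l=(D+I'_{l,k})+I'_k$, all but at most $2h'_k$ elements of $t+J_n$ lie in the intervals $[a,a+h'_k)$ with $a\in A_n$. Hence
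\begin{align*}
h_n\lambda_n(B_m\times\widetilde D)&\ge|J_n\cap I_{m,n}|-2h'_k\ge(1-\epsilon)|I_{m,n}|-2h'_k,\\
h_n\lambda_n(X\times\widetilde D)&\le|J_n|\le(1+\epsilon)|I_{m,n}|.
\end{align*}
As $|I_{m,n}|/h_n\to\mu(B_m)$, we obtain
\[
\lambda(B_m\times\widetilde D)\ge(1-\epsilon)\mu(B_m),\qquad c\,\nu(\widetilde D)\le(1+\epsilon)\mu(B_m).
\]
The first inequality also gives $c\ge1-\epsilon$. Let $\Phi$ be the operator of the joining $\lambda+(1-c)\mu\otimes\nu$. Taking $g=\one_{\widetilde D}$ in \eqref{defect}, we get
\[
d_\Phi(\one_{B_m})\le\Bigl(1+\frac{1+\epsilon}{1-\epsilon}-2(1-\epsilon)\Bigr)\mu(B_m)\le6\epsilon\,\mu(B_m).
\]
Theorem~\ref{glue} now gives (i).
\end{proof}

\section{Being isomorphic to a given rank-one transformation}\label{Iso}

We can now describe all rank-one transformations that are isomorphic to a given one.

\begin{theorem}\label{iso}
Let $T$ and $S$ be rank-one. The following are equivalent.
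\begin{enumerate}
\item[\rm(I)] $T$ is isomorphic to $S$.
\item[\rm(II)] Both of the following hold.
\begin{enumerate}
\item[\rm(IIa)] $\forall m\in\N$, $\forall\epsilon>0$, $\exists l\in\N$, $\exists N\ge m$, $\forall n\ge N$, $\exists D\subseteq[0,h_l)$, $\exists t\in\N$ such that
\[
\frac{|\{0\le i<h'_n:t+i\in D+I_l\}\,\triangle\,I'_{m,n}|}{|I'_{m,n}|}<\epsilon .
\]
\item[\rm(IIb)] $\forall m\in\N$, $\forall\epsilon>0$, $\exists l\in\N$, $\exists N\ge m$, $\forall n\ge N$, $\exists D\subseteq[0,h'_l)$, $\exists t\in\N$ such that
\[
\frac{|\{0\le i<h_n:t+i\in D+I'_l\}\,\triangle\,I_{m,n}|}{|I_{m,n}|}<\epsilon .
\]
\end{enumerate}
\end{enumerate}
In both conditions $t$ may be bounded as in Theorem~{\rm\ref{factor}(iii)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{factor}, (IIa) says that $T$ factors onto $S$, and (IIb) says that $S$ factors onto $T$. Apply Lemma~\ref{simple}(c).
\end{proof}

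To compare this with \cite[Theorem 5.1]{FGHSW}, let $S$ be an odometer built without spacers. Then $I'_l=h'_l\N$, so $D+I'_l$ is a union of residue classes modulo $h'_l$, and $t$ can be absorbed into $D$. Our condition (IIb) becomes their condition (IIb). Our condition (IIa) says that $T$ factors onto the odometer, which is equivalent to their (IIa) by \cite[Theorem 4.1]{FGHSW}.

\section{Being isomorphic to a given rotation}\label{Rot}

When the given transformation is a rotation, no search for $D$ and $t$ is needed. For $\alpha\in\T$ put
\[
P_n(\alpha)=\frac1{r_n}\sum_{c\in C_n}\ee(c\alpha),\qquad w_m(\alpha)=\prod_{n\ge m}|P_n(\alpha)|^2 .
\]
Part (a) below is the eigenvalue criterion of Choksi and Nadkarni \cite{CN}. We include its proof because the same computation gives (b).

\begin{theorem}\label{rotation}
Let $T$ be rank-one and let $\Lambda$ be a countable subgroup of $\T$.
\begin{enumerate}
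\item[\rm(a)] $T$ factors onto $R_\Lambda$ if and only if $\sum_n(1-|P_n(\alpha)|^2)<\infty$ for every $\alpha\in\Lambda$.
\item[\rm(b)] In that case, if the factor map is $p$-to-one, where $p\in\{1,2,\dots,\infty\}$, then
\[
\lim_{m\to\infty}\frac1{h_m}\sum_{\alpha\in\Lambda}w_m(\alpha)=\frac1p .
\]
\end{enumerate}
Hence $T$ is isomorphic to $R_\Lambda$ if and only if the series in {\rm(a)} converge and
\[
\limsup_{m\to\infty}\frac1{h_m}\sum_{\alpha\in\Lambda}w_m(\alpha)>\frac12 .
\]
\end{theorem}

\begin{proof}
The series in (a) converges exactly when $w_m(\alpha)>0$ for some $m$. Let $g_n=\sum_{0\le i<h_n}\ee(i\alpha)\one_{T^iB_n}$. Then $\|Ug_n-\ee(\alpha)g_n\|\to0$ and
\[
\int_{B_m}g_n\,d\mu=\mu(B_m)\prod_{m\le j<n}P_j(\alpha).
\]
If $w_m(\alpha)>0$, any weak limit point of $(g_n)$ is therefore a nonzero eigenfunction.

Conversely, suppose $Uf=\ee(\alpha)f$ and $|f|=1$. Let $a_n$ be the mean of $f$ on $B_n$. The mean of $f$ on each level of $X_n$ has modulus $|a_n|$, so $|a_n|\to1$. Also $a_m=a_n\prod_{m\le j<n}P_j(\alpha)$. Thus $|a_m|^2=w_m(\alpha)$, and this is positive for large $m$. This proves (a).

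For (b), let $\rho$ be the relatively independent self-joining of $T$ over $R_\Lambda$. Parseval's identity and the formula for $|a_m|$ give
\[
\rho(B_m\times B_m)=\|\mathbb E(\one_{B_m}\mid R_\Lambda)\|^2=\mu(B_m)^2\sum_{\alpha\in\Lambda}w_m(\alpha).
\]
The indicator of $\bigcup_{0\le i<h_m}T^iB_m\times T^iB_m$ converges $\rho$-almost everywhere to the indicator of the diagonal. By Rokhlin's skew product theorem \cite{Gl}, the conditional measures over the factor are either almost all uniform on $p$ points or almost all nonatomic ($p=\infty$). So the diagonal has measure $1/p$. Hence $h_m\rho(B_m\times B_m)\to1/p$, and (b) follows because $h_m\mu(B_m)\to1$.
\end{proof}

The constant $1/2$ cannot be lowered: take $T$ to be an odometer whose group of eigenvalues contains $\ee(\Lambda)$ with index two. Since $w_m(\alpha)=0$ unless $\ee(\alpha)$ is an eigenvalue, we also obtain tests in which the rotation is unspecified.

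\begin{corollary}
A rank-one transformation has discrete spectrum if and only if $\limsup_mh_m^{-1}\sum_{\alpha\in\T}w_m(\alpha)>1/2$. It is isomorphic to some odometer if and only if $\limsup_mh_m^{-1}\sum_{\alpha\in\Q/\Z}w_m(\alpha)>1/2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{rotation} to the group of all eigenvalues, and to its torsion subgroup.
\end{proof}

\section{Building a rotation from a given cutting parameter}\label{Con}

In this section we specify spacers through the sets $C_n$. Let $(C_n)$ be a sequence of finite subsets of $\N$, each containing $0$. Starting from $h_0=h$, define its heights by $h_{n+1}=h_n+\max C_n$. We call $(C_n)$ \emph{admissible from $h$} if, for each $n$, distinct elements of $C_n$ differ by at least $h_n$. A sequence that is admissible from $1$, with $|C_n|=r_n\ge2$, determines a spacer parameter. For $i<r_n$, the number $s_{n,i}$ is the $i$th gap of $C_n$ minus $h_n$, and $s_{n,r_n}=0$.

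The first lemma shows that finitely many eigenvalues can be maintained along any cutting parameter, at a cost that does not depend on their Diophantine properties. The proof uses the familiar pigeonhole argument on subset sums.

\begin{lemma}\label{keep}
Let $M,a\ge1$ be integers, put $E=3M(a+7)$, and suppose $2^{1-a}E\le1$. For every $\theta\in\T^M$ and every cutting parameter $(r_n)$ there is a sequence $(D_n)$, admissible from $1$, with $|D_n|=r_n$ and with heights $g_n$, such that
\[
g_n\le(1+2^{1-a}E)\,r_0\cdots r_{n-1},\qquad\sum_n\max_{k\in D_n}\|k\theta\|\le E .
\]
\end{lemma}

\begin{proof}
Put $\Pi_n=r_0\cdots r_{n-1}$. For $j\ge1$, call $n$ \emph{$j$-good} if for every integer $x\in[0,2\Pi_{n+1}]$ there is an integer $y$ with
\[
|y-x|\le2^{-a-j}\Pi_n\qquad\text{and}\qquad\|y\theta\|\le2^{-j}.
\]
Otherwise call $n$ \emph{$j$-bad}. Every $n$ is $1$-good.

Suppose that $n_1<\dots<n_s$ are $j$-bad, with witnesses $x_1,\dots,x_s$, and that $n_{i+1}-n_i\ge a+j+3$. For $i\ge2$,
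\[
x_1+\dots+x_{i-1}\le4\Pi_{n_{i-1}+1}\le2^{-a-j}\Pi_{n_i}.
\]
Consider the sums of two different subfamilies of $x_1,\dots,x_s$, and let $i$ be the largest index at which the subfamilies differ. The difference of the sums is $\pm y$ with $|y-x_i|\le2^{-a-j}\Pi_{n_i}$, so $\|y\theta\|>2^{-j}$. Thus $\T^M$ contains $2^s$ points at mutual distances greater than $2^{-j}$, and therefore $s\le jM$. It follows that at most $jM(a+j+3)$ values of $n$ are $j$-bad.

Let $j(n)$ be the largest $j\le n+1$ for which $n$ is $j$-good. If $j(n)=j$, then either $n=j-1$ or $n$ is $(j+1)$-bad. Hence
\[
\sum_n2^{-j(n)}\le\sum_{j\ge1}2^{-j}\bigl(1+(j+1)M(a+j+4)\bigr)=1+M(3a+20)\le E .
\]

Put $t_n=\lfloor2^{-a-j(n)}\Pi_n\rfloor$. We construct $D_n$ while maintaining the inequality $g_n/\Pi_n\le1+2^{1-a}\sum_{i<n}2^{-j(i)}$. This inequality gives $g_n+2t_n\le2\Pi_n$. Let $y_0=0$. For $0<i<r_n$ choose an integer $y_i$ within $t_n$ of $i(g_n+2t_n)$ such that $\|y_i\theta\|\le2^{-j(n)}$. The set $D_n=\{y_0,\dots,y_{r_n-1}\}$ has gaps at least $g_n$. Also $g_{n+1}\le r_n(g_n+2t_n)$, which continues the induction.
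\end{proof}

The second lemma is a standard substitute for continued fractions.

\begin{lemma}\label{basis}
If $\xi\in\R^d$ has rationally independent coordinates and $\eta>0$, then $\Z^d$ has a basis whose elements lie within distance $\eta$ of the line $\R\xi$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, $\R\xi+\Z^d$ is dense in $\R^d$. So any $u\in\Z^d$ can be joined to $0$ by a chain of points of this set with steps shorter than $\eta/d$. It follows that the lattice points within $\eta/d$ of the line generate $\Z^d$. Choose linearly independent $v_1,\dots,v_d$ among them. By the Hermite normal form, $\Z^d$ has a basis consisting of combinations of the $v_i$ with coefficients in $[0,1]$.
\end{proof}

Fix an infinite countable subgroup $\Lambda\subseteq\T$. Its preimage $\widetilde\Lambda$ in $\R$ is a dense subgroup containing $\Z$. The next proposition is the inductive step. It maintains the eigenvalues that we already have, and it adds finitely many new ones from $\Lambda$ that determine the level in the current tower.

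\begin{proposition}\label{step}
Let $F\subseteq\widetilde\Lambda$ be finite and nonempty, let $0<\epsilon<1$, and let $\bar r\ge2$ be an integer. There are $L,H\in\N$ with the following property. For every integer $h\ge H$ and every cutting parameter with $r_0,\dots,r_{L-1}\le\bar r$, there are a sequence $(C_n)$, admissible from $h$ and with $|C_n|=r_n$, a finite set $F'\subseteq\widetilde\Lambda$, and $\gamma>0$ such that:
\begin{enumerate}
\item[\rm(1)] $h_n\le(1+\epsilon)\,h\,r_0\cdots r_{n-1}$ for all $n$;
\item[\rm(2)] $\sum_n\max_{c\in C_n}\|c\alpha\|\le\epsilon$ for all $\alpha\in F$;
\item[\rm(3)] $\max_{\alpha\in F'}\|(i+y-y')\alpha\|\ge\gamma$ whenever $n\in\N$, $y,y'\in C_0+\dots+C_n$, and $i$ is an integer with $0<|i|<h$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The constants.} Let $\xi=(\xi_1,\dots,\xi_d)$ list a basis of the group generated by $F\cup\{1\}$. For $\alpha\in F\cup\{1\}$, let $p_\alpha$ be the linear form on $\R^d$ with integer coefficients and $p_\alpha(\xi)=\alpha$. Put $q=p_1$ and
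\[
|u|_*=\max_{\alpha\in F}|\alpha q(u)-p_\alpha(u)|.
\]
This seminorm vanishes at $\xi$, and
\begin{equation}\label{star}
\|q(u)\alpha\|\le|u|_*\qquad(u\in\Z^d,\ \alpha\in F).
\end{equation}
Let $M=d+1$ and choose $\beta>0$ with $(1+\beta)^{M+2}\le1+\epsilon$. Choose $a$ so that $E=3M(a+7)$ satisfies $2^{1-a}E\le\beta$. Choose $\ell$ with $2E+1\le\beta2^\ell$. Put
\[
L=M\ell,\qquad\Gamma=\bar r^{\,\ell}+2E+1,\qquad\eta=\epsilon/(dM\Gamma^M).
\]
By Lemma~\ref{basis} there is a basis $b_1,\dots,b_d$ of $\Z^d$ with $|b_j|_*\le\eta$. Changing signs, we may assume $q(b_j)\ge0$. Write $\xi=\sum_j\omega_jb_j$; then $\omega_j\in\widetilde\Lambda$. Finally choose $H\ge1$ with $\sum_jq(b_j)\le\beta H$.

\emph{The periods.} Given $h$ and $(r_n)$, put $N_j=r_{(j-1)\ell}\cdots r_{j\ell-1}$ for $1\le j\le M$, so that $2^\ell\le N_j\le\bar r^{\,\ell}$. Define
\[
u_1=\sum_{j=1}^d\lceil h\omega_j\rceil b_j,\qquad u_{j+1}=(N_j+2E)u_j+b_j\quad(1\le j\le d),
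\]
and let $q_j=q(u_j)$ and $\qq=(q_1,\dots,q_M)$. Since $u_1-h\xi$ has coordinates in $[0,1)$ in the basis $(b_j)$, we have $h\le q_1\le(1+\beta)h$ and $|u_1|_*\le d\eta$. By induction, $|u_j|_*\le d\eta\Gamma^{j-1}$.

By the density of $\widetilde\Lambda$, choose a real number $Q$ with
\[
1/Q\in\widetilde\Lambda,\qquad(N_M+2E)q_M\le Q\le(N_M+2E+1)q_M,
\]
and write $q_{M+1}=Q$. Then $(N_j+2E)q_j\le q_{j+1}\le(1+\beta)N_jq_j$ for $1\le j\le M$. Consequently, for $1\le j\le M+1$,
\begin{equation}\label{sep}
h+\sum_{i<j}(N_i+2E-1)q_i\ \le\ q_j\ \le\ (1+\beta)^j\,h\,N_1\cdots N_{j-1}.
\end{equation}
With $\omega_0=\omega_M=0$, put $\zeta_j=\omega_{j-1}-(N_j+2E)\omega_j\in\widetilde\Lambda$ for $1\le j\le M$. Then
\begin{equation}\label{zeta}
\sum_{j=1}^M\zeta_ju_j=\xi,\qquad\text{and hence}\qquad\langle\zeta,\qq\rangle=1 .
\end{equation}

\emph{The first $L$ sets.} For $(j-1)\ell\le n<j\ell$, let $P=r_{(j-1)\ell}\cdots r_{n-1}$ and
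\[
C_n=\{0,Pq_j,2Pq_j,\dots,(r_n-1)Pq_j\}.
\]
The sum of the $\ell$ sets in the $j$th group is $\{0,q_j,\dots,(N_j-1)q_j\}$. By \eqref{sep},
\[
h_n=h+\sum_{i<j}(N_i-1)q_i+(P-1)q_j\le Pq_j .
\]
This gives admissibility and (1) for $n<L$. With $\sigma=q_1+\dots+q_M$, the inequality \eqref{sep} also gives $h_L\le Q-2E\sigma$.

\emph{The remaining sets.} Apply Lemma~\ref{keep} to $\theta=Q\zeta\bmod\Z^M$ and $(r_n)_{n\ge L}$. We get sets $D_n$ and heights $g_n$ for $n\ge L$, with $g_L=1$. The numbers $\delta_n=\max_{k\in D_n}\|k\theta\|$ have sum at most $E$. For $k\in D_n$, round each coordinate of $kQ\zeta$ to a nearest integer to get $z(k)\in\Z^M$. Put $v(k)=z(k)-kQ\zeta$, so that $|v(k)|_\infty\le\delta_n$. Define
\[
c(k)=\langle z(k),\qq\rangle=kQ+\langle v(k),\qq\rangle,\qquad C_n=\{c(k):k\in D_n\}.
\]
Then $c(0)=0$ and $|c(k)-kQ|\le\delta_n\sigma$. By induction on $n\ge L$,
\[
h_n\le g_nQ-\Bigl(2E-\sum_{L\le i<n}\delta_i\Bigr)\sigma\le g_nQ-2\delta_n\sigma .
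\]
For consecutive $k<k'$ in $D_n$ we have $c(k')-c(k)\ge g_nQ-2\delta_n\sigma$. So $|C_n|=r_n$ and the sequence is admissible. Also $h_n\le g_nQ\le(1+\beta)^{M+2}hr_0\cdots r_{n-1}$, which proves (1).

\emph{Proof of {\rm(2)}.} By \eqref{star}, the $j$th group of the first $L$ sets contributes at most $(N_j-1)|u_j|_*$. For $n\ge L$ and $k\in D_n$, the integer $c(k)$ is the value of $q$ at the lattice point
\[
\sum_jz_j(k)u_j=kQ\xi+\sum_jv_j(k)u_j .
\]
So \eqref{star} gives $\|c(k)\alpha\|\le\delta_n\sum_j|u_j|_*$. The total is at most
\[
\sum_{j=1}^M(N_j-1+E)|u_j|_*\le dM\Gamma^M\eta=\epsilon .
\]

\emph{Proof of {\rm(3)}.} Take
\[
F'=\{1/Q,\zeta_1,\dots,\zeta_M\},\qquad\gamma=\frac1{\sigma Q(2+|\zeta|_\infty)} .
\]
Every element of $C_0+\dots+C_n$ has the form $kQ+\langle w,\qq\rangle$, where $k\in\Z$, $-E\le w_j\le N_j-1+E$, and $kQ\zeta+w\in\Z^M$. Therefore $y-y'=kQ+\langle w,\qq\rangle$ for some $k\in\Z$ and $w\in\R^M$ with
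\[
|w_j|\le N_j+2E-1,\qquad kQ\zeta+w\in\Z^M .
\]
Put $s=i+\langle w,\qq\rangle$ and $x=i+y-y'=kQ+s$. By \eqref{sep}, $|s|\le Q-1$.

Suppose that $\|x\alpha\|<\gamma$ for all $\alpha\in F'$. Then $\|s/Q\|<\gamma\le1/Q$, which forces $|s|<\gamma Q$. Since $x\zeta\equiv s\zeta-w\pmod{\Z^M}$, there is $z\in\Z^M$ with
\[
|w-z|_\infty<\gamma Q(1+|\zeta|_\infty)<1 .
\]
Thus $|z_j|\le N_j+2E-1$, and
\[
|i+\langle z,\qq\rangle|\le|s|+\sigma|w-z|_\infty<1 .
\]
So $i=-\langle z,\qq\rangle$, and in particular $z\ne0$. Applying \eqref{sep} at the largest $j$ with $z_j\ne0$ gives $|\langle z,\qq\rangle|\ge h$. This contradicts $|i|<h$.
\end{proof}

\begin{theorem}\label{build}
Let $\Lambda$ be an infinite countable subgroup of $\T$ and let $(r_n)$ be any cutting parameter. The recursion below produces a spacer parameter, with $s_{n,r_n}=0$ for all $n$, whose rank-one transformation is isomorphic to $R_\Lambda$.
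\end{theorem}

\begin{proof}
Recall that $R_\Lambda$ is the rotation of $G$ by $g$. We construct $(C_n)$, admissible from $1$ and with $|C_n|=r_n$, such that:
\begin{enumerate}
\item[(A)] $h_n/(r_0\cdots r_{n-1})$ is bounded;
\item[(B)] $\sum_n\max_{c\in C_n}\|c\alpha\|<\infty$ for every $\alpha\in\Lambda$;
\item[(C)] for every $m$, the sets $K_m+ig$ with $0\le i<h_m$ are disjoint, where $K_m=\{\sum_{n\ge m}c_ng:c_n\in C_n\}\subseteq G$.
\end{enumerate}

This suffices. By (A) the sequence defines a rank-one transformation $(X,\mu,T)$. For $x\in T^iB_m$ with $0\le i<h_m$, there are unique $c_n(x)\in C_n$ such that, for each $n\ge m$, the point $x$ lies in level $i+c_m(x)+\dots+c_{n-1}(x)$ of $X_n$. By (B) we may define
\[
\pi(x)=ig+\sum_{n\ge m}c_n(x)g .
\]
This does not depend on $m$, and $\pi(Tx)=\pi(x)+g$ almost everywhere. So $\pi$ carries $\mu$ to Haar measure. By (C), $\pi$ separates the levels of each tower. Hence it is injective off a null set, and it is an isomorphism.

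\emph{Case 1: for some $\bar r$, the cutting parameter contains arbitrarily long strings of consecutive terms at most $\bar r$.} Enumerate $\widetilde\Lambda$ as $\alpha_0,\alpha_1,\dots$. Start with the provisional sequence $(C_n)$ that has no spacers, and with $F_0=\{\alpha_0\}$ and $\epsilon_0=1/2$.

At step $p$, let $L_p,H_p$ be given by Proposition~\ref{step} for $F_p$, $\epsilon_p$ and $\bar r$. Choose $n_p$, larger than $n_{p-1}$ if $p>0$, such that the provisional height satisfies $h_{n_p}\ge H_p$ and such that $r_n\le\bar r$ for $n_p\le n<n_p+L_p$. Keep the sets $C_n$ with $n<n_p$. Replace the others by the sets that the proposition gives for $h=h_{n_p}$ and $(r_n)_{n\ge n_p}$. The proposition also gives $F'_p$ and $\gamma_p$. Put
\[
F_{p+1}=F_p\cup F'_p\cup\{\alpha_{p+1}\},\qquad\epsilon_{p+1}=\min(\epsilon_p/2,\gamma_p/8).
\]

Each $C_n$ is changed only finitely often. For the final sequence, the ratio in (A) is at most $\prod_p(1+\epsilon_p)$. Moreover
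\begin{equation}\label{tail}
\sum_{n\ge n_p}\max_{c\in C_n}\|c\alpha\|\le2\epsilon_p\qquad(\alpha\in F_p),
\end{equation}
which gives (B).

Suppose (C) fails for $m=n_p$. Split the two series that give a common point at the index $n_{p+1}$, and apply \eqref{tail} to $F'_p\subseteq F_{p+1}$. We get $0<|i|<h_{n_p}$ and $y,y'\in C_{n_p}+\dots+C_{n_{p+1}-1}$ such that
\[
\|(i+y-y')\alpha\|\le4\epsilon_{p+1}<\gamma_p\qquad\text{for all }\alpha\in F'_p.
\]
This contradicts Proposition~\ref{step}(3). Finally, (C) for $m+1$ implies (C) for $m$. Indeed $K_m+ig=\bigcup_{c\in C_m}(K_{m+1}+(i+c)g)$, and the numbers $i+c$ are distinct elements of $[0,h_{m+1})$. Thus (C) holds for all $m$.

\emph{Case 2: otherwise.} Then $(r_n)$ is unbounded. Choose $m_1<m_2<\cdots$ with $r_{m_j}\ge4^j$. Replace the term $r_{m_j}$ by $j$ terms equal to $2$, followed by the term $\lceil2^{-j}r_{m_j}\rceil$. The product of these $j+1$ terms lies between $r_{m_j}$ and $(1+2^{-j})r_{m_j}$. Apply Case 1, with $\bar r=2$, to the new cutting parameter.

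Now replace the $j+1$ sets belonging to the $j$th string by a single set, consisting of the $r_{m_j}$ smallest elements of their sum. The resulting sequence has the original cutting parameter. At corresponding stages, the heights do not increase and the sets $K_m$ can only shrink. So admissibility, (B) and (C) persist. Condition (A) persists because $\prod_j(1+2^{-j})<\infty$.
\end{proof}

In the symbolic description of a rank-one transformation, the stage-$n$ tower is recorded as a word $v_n$, with $0$ for the levels inside $B_0$ and $1$ for spacers. The case $r_n=2$ then reads as follows.

\begin{corollary}
Every ergodic transformation with discrete spectrum on a nonatomic space, and in particular every irrational rotation, is isomorphic to a rank-one transformation given by
\[
v_0=0,\qquad v_{n+1}=v_n1^{s_n}v_n,
\]
where $(s_n)$ is produced by the recursion of Theorem~{\rm\ref{build}}.
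\end{corollary}

For the rotation by an irrational $\theta$, take $\alpha_0=\theta$ and $\xi=(1,\theta)$ at every step. The vectors $b_1,b_2$ can then be taken to be the denominator--numerator pairs of two consecutive convergents of $\theta$. In this case $(s_n)$ is necessarily unbounded, since bounded cutting and spacer parameters allow only roots of unity as eigenvalues; see \cite[Section 4]{DV1}.

\section{The complexity of the criterion}\label{Opt}

Let $\mathcal P$ be the Polish space of all sequences $(r_n,s_{n,1},\dots,s_{n,r_n})_{n\in\N}$, with the product of the discrete topologies. The sequences that give a finite measure form an $F_\sigma$ subset of $\mathcal P$. We regard isomorphism and factoring as relations on this subset.

\begin{theorem}\label{complete}
The isomorphism relation and the factor relation are $\mathbf\Pi^0_3$-complete subsets of $\mathcal P\times\mathcal P$. The set of parameters whose transformation is isomorphic to the dyadic odometer is already $\mathbf\Pi^0_3$-complete.
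\end{theorem}

\begin{proof}
In Theorem~\ref{factor}(iii) we may restrict $\epsilon$ to the numbers $1/j$. The statement that follows $\forall n\ge N$ is then a clopen condition on the parameters. So the factor relation is $\mathbf\Pi^0_3$, and by Theorem~\ref{iso} the isomorphism relation is too.

The set $\{x\in\N^\N:x(n)\to\infty\}$ is $\mathbf\Pi^0_3$-complete \cite[Section 23.A]{Ke}. Given $x$, let
\[
y(n)=1+\max\{j<n:x(j)<x(n)\},
\]
with $y(n)=0$ if there is no such $j$. Thus $y(n)\le n$. Put $a_n=2^{n+1}-1$ and define $T_x$ by $v_0=0$ and
\[
v_{n+1}=v_n^{a_n}\,1^{h_{y(n)}}\,v_n^{a_n}\,1^{2h_n-h_{y(n)}} .
\]
Then $r_n=2a_n$ and $h_{n+1}=2^{n+2}h_n$. So the heights are powers of $2$ and the measure is finite. The parameters depend continuously on $x$. Half of the elements of $C_n$ are multiples of $h_n$, and the other half are multiples of $h_n$ plus $h_{y(n)}$.

Suppose $x(n)\to\infty$. There are infinitely many $j$ such that $x(n)>x(j)$ for all $n>j$. For such a $j$ and $m=j+1$, we have $y(n)\ge m$ for all $n\ge m$. Hence $C_n\subseteq h_m\Z$ for $n\ge m$, and $w_m(\alpha)=1$ for each of the $h_m$ elements $\alpha\in h_m^{-1}\Z/\Z$. By Theorem~\ref{rotation}, $T_x$ is isomorphic to the dyadic odometer.

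Suppose instead that $b=\liminf x(n)$ is finite. Only finitely many $j$ satisfy $x(j)<b$. So $y(n)$ takes the same value $y_*$ for all large $n$ with $x(n)=b$. For $\alpha=1/(2h_{y_*})$ we then have $P_n(\alpha)=0$ for infinitely many $n$. By Theorem~\ref{rotation}(a), $T_x$ does not even factor onto the dyadic odometer. This proves all the completeness assertions.
\end{proof}

Thus the pattern $\forall\exists\forall$ in Theorems~\ref{factor} and~\ref{iso}, and already in \cite[Theorem 5.1]{FGHSW}, cannot be replaced by $\exists\forall\exists$ or by any shorter pattern of integer quantifiers over clopen conditions. We note that \cite[Theorem C]{DV3} states that isomorphism is a $G_\delta$ relation for a natural Polish topology on the parameters. By Theorem~\ref{complete}, this does not hold for the product topology, even among parameters that share the same cuts and the same heights. No result of \cite{DV3} is used in this paper.

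\begin{thebibliography}{99}

\bibitem{Ba} J. R. Baxter, \emph{A class of ergodic transformations having simple spectrum}, Proc. Amer. Math. Soc. 27 (1971), 275--279.

\bibitem{CN} J. R. Choksi and M. G. Nadkarni, \emph{The group of eigenvalues of a rank one transformation}, Canad. Math. Bull. 38 (1995), 42--54.

\bibitem{DV1} A. I. Danilenko and M. I. Vieprik, \emph{Explicit rank-one constructions for irrational rotations}, arXiv:2111.07375.

\bibitem{DV2} A. I. Danilenko and M. I. Vieprik, \emph{Rank-one nonsingular actions of countable groups and their odometer factors}, arXiv:2401.16397.

\bibitem{DV3} A. I. Danilenko and M. I. Vieprik, \emph{Classification of rank-one actions via the cutting-and-stacking parameters}, arXiv:2504.04987.

\bibitem{dJ1} A. del Junco, \emph{Stacking transformations and Diophantine approximation}, Illinois J. Math. 20 (1976), 494--502.

\bibitem{dJ2} A. del Junco, \emph{Transformations with discrete spectrum are stacking transformations}, Canad. J. Math. 28 (1976), 836--839.

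\bibitem{Dr} H. Drillick, A. Espinosa-Dominguez, J. N. Jones-Baro, J. Leng, Y. Mandelshtam, and C. E. Silva, \emph{Non-rigid rank-one infinite measures on the circle}, arXiv:1810.11095.

\bibitem{Fe} S. Ferenczi, \emph{Systems of finite rank}, Colloq. Math. 73 (1997), 35--65.

\bibitem{FGHSW} M. Foreman, S. Gao, A. Hill, C. E. Silva, and B. Weiss, \emph{Rank-one transformations, odometers, and finite factors}, arXiv:1910.12645.

\bibitem{FRW} M. Foreman, D. J. Rudolph, and B. Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. (2) 173 (2011), 1529--1586.

\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}, Mathematical Surveys and Monographs 101, Amer. Math. Soc., 2003.

\bibitem{JRR} \'E. Janvresse, T. de la Rue, and V. V. Ryzhikov, \emph{Around King's rank-one theorems: flows and $\Z^n$-actions}, arXiv:1108.2767.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

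\bibitem{Ki} J. King, \emph{The commutant is the weak closure of the powers, for rank-$1$ transformations}, Ergodic Theory Dynam. Systems 6 (1986), 363--384.

\bibitem{Ry} V. V. Ryzhikov, \emph{Mixing, rank, and minimal self-joining of actions with an invariant measure}, Mat. Sb. 183 (1992), no. 3, 133--160.

\end{thebibliography}

\end{document}
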